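# Maximum entropy approach to power-law distributions in coupled systems with arbitrary interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system with an arbitrary Hamiltonian is coupled to a background of slowly fluctuating temperature. The background distribution maximizes the Shannon entropy at fixed mean inverse temperature and mean thermodynamic entropy. Necessary and sufficient conditions are obtained for power laws of any exponent $\alpha\neq1$. The velocity tail is regularly varying if and only if the heat capacity has a positive high-temperature limit $c$. The energy tail is of order $x^{-\alpha}$ if and only if the phase volume is of order $x^c$. In both cases $\alpha=1+\kappa c$, where $\kappa$ is the Lagrange multiplier of the entropy constraint. The exponent diverges as $\theta c/D$, generically with $\theta=1/2$. Here $D$ is the distance from the convex envelope of the entropy, which can differ from the distance from equilibrium. As a result, a power law can survive when the distance from equilibrium is zero.

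## I. Introduction

Heavy tails are observed in systems that have little in common at the microscopic level [1]. Superstatistics explains them by averaging the Gibbs law over a slowly varying inverse temperature $\beta$ [2,3]. Touchette and Beck [4] showed how the tail follows from a given distribution $f(\beta)$ at small $\beta$. This leaves open which $f$ a given system selects.

Vakarin and Badiali [5,6] proposed to infer $f$ from the Jaynes principle [7], constraining the means of $\beta$ and of the thermodynamic entropy. For the ideal gas they obtained a $\Gamma$-distribution, and hence a power law whose exponent is set by the distance from equilibrium. They argued from the Boltzmann relation that this behavior should be general, but gave no criterion.

Related variational principles are due to Crooks [8] and to Abe, Beck and Cohen [9]. Van der Straeten and Beck [10] wrote the maximizing density for general constraints and worked out the ideal gas and the quantum oscillator. Dixit [11] used the constraints of Ref. [5] for small systems, and obtained Tsallis statistics by assuming an exactly logarithmic entropy. In all these works the power law is derived for solvable models, and I know of no converse statement.

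The purpose of this paper is to determine exactly which Hamiltonians give a power law in the scheme of Ref. [5], and with which exponent. Theorem 1 relates the multiplier to the constraint for a general system. Theorems 2 and 3 give necessary and sufficient conditions for the velocity and for the total energy. The main step is the converse part of Theorem 3. There the unknown density of states enters both the Gibbs law and the weight $f$, so the problem is nonlinear and the usual Tauberian theorems do not apply directly.

## II. Coupled systems

The dynamic system, classical or quantum, is specified by its phase volume (number of states) $\Omega(x)$ at energies $E\le x$. Energy is measured from the bottom of the spectrum, and $k_B=1$. The only assumptions are

$$\Omega(\infty)=\infty,\qquad Z(\beta)=\int e^{-\beta E}\,d\Omega(E)<\infty\quad\text{for all }\beta>0 .$$

The spectrum may have arbitrary gaps and degeneracies. At fixed $\beta$ the system relaxes to the Gibbs law $P_\beta$, with averages $\langle\cdot\rangle_\beta$. Its energy, entropy and heat capacity are

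$$U=\langle E\rangle_\beta,\qquad S=\ln Z+\beta U,\qquad C=-\beta S'=\beta^2\langle(E-U)^2\rangle_\beta>0 .$$

Thus $S$ is analytic and strictly decreasing, and $S\ge\ln Z\to\infty$ as $\beta\to0$. Since $\ln Z\ge\ln\Omega(\epsilon)-\epsilon\beta$ for every $\epsilon>0$, we also have $S/\beta\to0$ as $\beta\to\infty$.

The probability $P_\beta(E>x)$ is nonincreasing in $\beta$, and Markov's inequality gives

$$P_\beta(E>x)\le e^{-\beta x/2}\,Z(\beta/2)/Z(\beta).\tag{1}$$

Put $t=\ln(1/\beta)$, $g(t)=\ln Z$ and $\tilde S(t)=S$. Then $g'+g=\tilde S$, so

$$g(t)=e^{-t}g(0)+\int_0^t e^{-r}\tilde S(t-r)\,dr .\tag{2}$$

The background is a density $f(\beta)$ on $(0,\infty)$, and averages over it carry an overbar. At long times one observes the energy tail and the velocity density

$$T(x)=\overline{P_\beta(E>x)},\qquad p(v)=\overline{(\beta/2\pi)^{d/2}e^{-\beta v^2/2}} .$$

The latter refers to a classical particle of unit mass in $d$ dimensions. This may be a particle of the system or a tracer at the same temperature.

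We write $a\asymp b$ when $a/b$ stays between positive constants for $x\ge1$, or for $\beta\le1$. The letter $K$ denotes positive constants that may change from line to line. They never depend on the running variables or on the auxiliary parameters $b,\epsilon,\delta,M$.

A positive function $h$ is *regularly varying* with index $\rho$, at $0$ or at $\infty$, if $h(rx)/h(x)\to r^\rho$ there for all $r>0$. We use three classical facts [12], the first two with $\rho>0$.

- *Karamata's theorem.* A nondecreasing $W$ has index $\rho$ at $\infty$ (at $0$) if and only if its Laplace–Stieltjes transform $\hat W$ has index $-\rho$ at $0$ (at $\infty$). In that case $\hat W(1/x)\sim\Gamma(1+\rho)W(x)$.
- *The monotone density theorem.* For monotone $h>0$, the integral $\int_0^bh$ has index $\rho$ at $0$ if and only if $h$ has index $\rho-1$. In that case $bh(b)\sim\rho\int_0^bh$.
- *Potter's bound.* If $h$ has index $\rho$ at $0$ and $\eta>0$, then $h(y\beta)/h(\beta)\le2\max(y^{\rho-\eta},y^{\rho+\eta})$ whenever $\beta$ and $y\beta$ are small enough.

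## III. Maximum entropy approach

Following Ref. [5], we maximize $H(f)=-\int f\ln f\,d\beta$ under the constraints $\overline\beta=\beta_0$ and $\overline S=\Sigma$. The Gibbs inequality states that

$$H(h)-\int hW\,d\beta\le\ln\int e^{-W}d\beta\tag{3}$$

for every density $h$, with equality only for $h\propto e^{-W}$. Hence any density

$$f(\beta)=A^{-1}e^{-\kappa S(\beta)-\lambda\beta}\tag{4}$$

that satisfies the constraints is the unique maximizer. It remains to find when such a density exists, and how $\kappa$ depends on $\Sigma$.

Let $S_*$ be the largest convex function below $S$, and let $\ell$ be its supporting line at $\beta_0$. We shall see that $\ell$ touches $S$ at finitely many points $b_1<\dots<b_n$. Let $2m_j$ be the orders of contact, and let $\Pi$ be the set of probability vectors with $\sum p_jb_j=\beta_0$. Define

$$D=\Sigma-S_*(\beta_0),\qquad \Sigma_0=\int_0^\infty S(\beta)\,e^{-\beta/\beta_0}\frac{d\beta}{\beta_0}\le\infty,\qquad \theta=\min_{p\in\Pi}\sum_j\frac{p_j}{2m_j}.$$

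Then $0<\theta\le1/2$. In the generic case $S''(b_j)>0$ for all $j$, and $\theta=1/2$.

**Theorem 1.** *No density satisfies the constraints if $D\le0$. For $S_*(\beta_0)<\Sigma<\Sigma_0$ there is a unique maximizer, given by (4) with $\kappa,\lambda>0$. Over this interval $\kappa$ decreases continuously from $\infty$ to $0$, and*

$$\kappa D\to\theta\qquad(D\to0).\tag{5}$$

*Proof. Step 1: the supporting line.* No line below $S$ can exceed $\ell$ at $\beta_0$. The slope of $\ell$ is not positive, because $S$ decreases. If $\ell$ were a constant $s_0$, the line through $(0,S(2\beta_0))$ and $(2\beta_0,s_0)$ would lie below $S$ and exceed $s_0$ at $\beta_0$. So the slope is negative.

It follows that $V=S-\ell\ge0$ diverges at $0$ and grows linearly at $\infty$. Being analytic, it has finitely many zeros $b_j$, and near them $V\simeq a_j(\beta-b_j)^{2m_j}$ with $a_j>0$.

If $V$ had no zero in $(0,\beta_0]$, we could add $\epsilon(\beta_0+\delta-\beta)$ to $\ell$, with small $\delta$ and $\epsilon$, and stay below $S$. If it had none in $[\beta_0,\infty)$, we could add $\epsilon(\beta-\beta_0+\delta)$. Both are impossible, so $b_1\le\beta_0\le b_n$. Finally, every density with mean $\beta_0$ has $D=\overline V>0$.

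*Step 2: the multipliers.* For $\kappa>0$, the density (4) is normalizable exactly when $\lambda>0$. Its mean decreases strictly with $\lambda$ and tends to $0$ as $\lambda\to\infty$. The mean is at least $1/\lambda$, because $e^{-\kappa S}$ increases. So there is a unique smooth $\lambda(\kappa)$ that gives mean $\beta_0$. Along this curve

$$\frac{d\Sigma}{d\kappa}=-\mathrm{Var}\,S+\frac{\mathrm{Cov}(S,\beta)^2}{\mathrm{Var}\,\beta}<0,$$

since $S$ is not affine.

At fixed $\lambda$ the mean tends to $1/\lambda$ as $\kappa\to0$, so $\lambda(\kappa)\to1/\beta_0$. Dominated convergence, or Fatou's lemma if $\Sigma_0=\infty$, gives $\Sigma(\kappa)\to\Sigma_0$. It remains to prove $\kappa D\to\theta$ as $\kappa\to\infty$, which also identifies the other end of the interval.

*Step 3: large $\kappa$.* Put $G(\kappa)=H(f)-\kappa D$. Differentiating along the curve gives $G'=-D$. By (3), for every density $h$ with mean $\beta_0$ and every real $\mu$,

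$$H(h)-\kappa\int hV\,d\beta\;\le\;G(\kappa)\;\le\;\ln\int e^{-\kappa V-\mu(\beta-\beta_0)}d\beta .\tag{6}$$

Define

$$W_j=\int_{\mathbb R}e^{-\kappa a_jz^{2m_j}}dz\propto\kappa^{-1/(2m_j)},\qquad G_0=\max_{p\in\Pi}\sum_jp_j\ln\frac{W_j}{p_j}.$$

On the left of (6) take $h=\sum p_jh_j$, where $h_j\propto e^{-\kappa a_j(\beta-b_j)^{2m_j}}$ on small disjoint intervals centered at the $b_j$. This gives $G\ge G_0+o(1)$.

For the right side, fix $L$ and let $|\mu|\le L\ln\kappa$. Then $\mu\kappa^{-1/(2m_j)}\to0$, and Laplace's method gives, uniformly in $\mu$,

$$\int e^{-\kappa V-\mu(\beta-\beta_0)}d\beta=(1+o(1))\sum_jW_je^{-\mu(b_j-\beta_0)} .$$

There are two cases.

- If $b_1<\beta_0<b_n$, let $\mu$ minimize the sum. The minimum is bounded above, so the terms $j=1$ and $j=n$ force $\mu=O(\ln\kappa)$. The normalized terms form a vector $p\in\Pi$, and the logarithm of the sum equals $\sum p_j\ln(W_j/p_j)\le G_0$.
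- If $\beta_0=b_1$ or $\beta_0=b_n$, take $\mu=L\ln\kappa$ or $\mu=-L\ln\kappa$, respectively, with $L$ large. Only the term with $b_j=\beta_0$ survives, and it equals $e^{G_0}$.

Thus $G=G_0+o(1)$.

As a function of $\ln\kappa$, $G_0$ is convex with asymptotic slope $-\theta$. For each $r>1$ we therefore have

$$\int_\kappa^{r\kappa}D\,d\kappa'=G(\kappa)-G(r\kappa)\to\theta\ln r .$$

The integral lies between $(r-1)\kappa D(r\kappa)$ and $(r-1)\kappa D(\kappa)$. Letting $\kappa\to\infty$ and then $r\to1$ proves (5). ∎

At $\Sigma=\Sigma_0$ the maximizer is the exponential density, with $\kappa=0$. For $\Sigma>\Sigma_0$ a maximizer, if it exists, has the form (4) with $\kappa<0$. Indeed, by Csiszár's theorem [13], a minimizer of relative entropy under finitely many linear constraints is exponential in form on a set that carries every feasible law of finite relative entropy. Here the reference law is the exponential one. A strictly positive feasible density is obtained by mixing a density from Step 2 with a compactly supported one of mean $\beta_0$ and large $\overline S$. Step 2 then excludes $\kappa\ge0$.

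## IV. Entropy constraint

In Secs. IV A and IV B, $f$ is any normalizable density (4) with $\kappa\ne0$, of either sign. We fix $\alpha>0$ with $\alpha\neq1$, and define $c$ by

$$\alpha=1+\kappa c .\tag{7}$$

### A. Velocity distribution

**Theorem 2.** *The following statements are equivalent:*

1. *$p(v)$ is regularly varying as $|v|\to\infty$, with index $-(2\alpha+d)$;*
2. *$C(\beta)\to c$ as $\beta\to0$;*
3. *$\Omega(x)$ is regularly varying at $\infty$, with index $c$.*

*When they hold, put $F(x)=A^{-1}[e^c\,\Gamma(1+c)\,\Omega(x)]^{-\kappa}$ and $w=v^2/2$. Then*

$$p(v)\sim\frac{\Gamma(\alpha+d/2)}{(2\pi)^{d/2}}\,\frac{F(w)}{w^{1+d/2}},\qquad T(x)\sim\frac{\Gamma(\alpha+c)}{\alpha\,\Gamma(c)}\,\frac{F(x)}{x}.\tag{8}$$

*Proof.* Up to a constant, $p$ is the Laplace transform of $\beta^{d/2}f(\beta)$ at $w$. By Karamata's theorem, statement 1 means that $\int_0^b\beta^{d/2}e^{-\kappa S}d\beta$ has index $\alpha+d/2$ at $0$. Apply the monotone density theorem in the variable $\beta^{1+d/2}$. It shows that statement 1 is equivalent to $e^{-\kappa S}$ having index $\alpha-1$, that is, to

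$$\tilde S(t+r)-\tilde S(t)\to cr\qquad(t\to\infty)\quad\text{for all }r.\tag{9}$$

Each of (9), statement 2 and statement 3 forces $c>0$, because $\tilde S$ and $\Omega$ are nondecreasing and $c\neq0$.

Assume (9). By (2),

$$\beta U=\tilde S-g=e^{-t}[\tilde S(t)-g(0)]+\int_0^te^{-r}[\tilde S(t)-\tilde S(t-r)]\,dr .$$

By (9) and monotonicity, the bracket in the integral is at most $K(1+r)$. So $\beta U\to c$, and $Z=e^{S-\beta U}$ has index $-c$. By Karamata's theorem, this property of $Z$ is equivalent to statement 3.

If $Z$ has index $-c$, then for $s<1$

$$\langle e^{s\beta E}\rangle_\beta=Z((1-s)\beta)/Z(\beta)\to(1-s)^{-c}.$$

Hence $\beta E$ converges, together with all its moments, to a $\Gamma$-distributed variable $X$ of shape $c$. In particular $C\to c$. Since $d\tilde S/dt=C$, this implies (9), and the equivalences are proved.

From $\beta U\to c$ and $Z(1/x)\sim\Gamma(1+c)\Omega(x)$ we get $f(1/x)\sim F(x)$. The two Tauberian theorems then give the formula for $p$.

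For $T$, the values of $\beta$ above a small fixed $\beta_1$ contribute at most $P_{\beta_1}(E>x)$, which is exponentially small. In the remaining integral put $\beta=y/x$. By (1), $P_\beta(E>x)\le Ke^{-y/2}$. Potter's bound now allows dominated convergence, as in Breiman's lemma [14]:

$$\frac{xT(x)}{f(1/x)}\to\int_0^\infty y^{\alpha-1}\Pr(X>y)\,dy=\frac{\Gamma(\alpha+c)}{\alpha\Gamma(c)}.\qquad∎$$

The exact Tsallis form is much more restrictive. By uniqueness of the Laplace transform, $p\propto(1+w/w_0)^{-\alpha-d/2}$ requires $f$ to be a $\Gamma$-density. Since $S$ and $\ln Z$ are $o(\beta)$ at infinity, this forces $S=\mathrm{const}-c\ln\beta$, and then $\Omega(x)\propto x^c$ for all $x$. So the solvable case of Refs. [5,11] is the only one with an exact Tsallis law.

### B. Energy distribution

The tail of the total energy is not a Laplace transform of $f$, so its converse needs a different argument. No regularity of $\Omega$ is assumed.

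**Theorem 3.** *$T(x)\asymp x^{-\alpha}$ if and only if $\Omega(x)\asymp x^c$.*

*Proof.* For $c>0$, the relation $\Omega\asymp x^c$ is equivalent to $Z\asymp\beta^{-c}$. This fact is known [15], and the proof is short. One direction follows from $Z=\beta\int e^{-\beta x}\Omega(x)dx$. For the other, use $\Omega(x)\le eZ(1/x)$, and use (1) at $\beta=L/x$ with $L$ large to get $\Omega(x)\ge Z(\beta)/2$.

*Sufficiency.* Let $\Omega\asymp x^c$, so that $c>0$ and $Z\asymp\beta^{-c}$. Convexity of $\ln Z$ gives $0\le\beta U\le2\ln[Z(\beta/2)/Z(\beta)]\le K$ for $\beta\le1$. Hence $f\asymp\beta^{\alpha-1}$, and (1) yields

$$T(x)\le K\int_0^1\beta^{\alpha-1}e^{-\beta x/2}d\beta+P_1(E>x)\le Kx^{-\alpha}.$$

Also $P_\beta(E\le x)\le\Omega(x)/Z(\beta)\le K(\beta x)^c$. This is at most $1/2$ for $\beta\le\delta/x$ with a small fixed $\delta$. Integrating over these $\beta$ gives the lower bound.

*Necessity.* Let $T\asymp x^{-\alpha}$. If $\kappa>0$, then $f\le A^{-1}Z^{-\kappa}$, and

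$$\int_0^bZ^{-\kappa}U\,d\beta=Z(b)^{-\kappa}/\kappa .\tag{10}$$

So the mean energy is finite and $\alpha>1$. If $\kappa<0$, then $f$ is bounded below on $(0,1]$, while $\int_0^1U\,d\beta=\infty$. So the mean energy is infinite and $\alpha<1$. In both cases $c>0$, and we must prove $Z\asymp\beta^{-c}$.

*(a) Upper bound for $\kappa>0$.* Fix $b\le1$ and put $x=2(1+\kappa)U(b)$, which is bounded away from zero. For $\beta<b$ use $P_\beta(E>x)\le U/x$ and (10). For $\beta>b$ use

$$P_\beta(E>x)\le e^{-(\beta-b)x}\frac{Z(b)}{Z(\beta)},\qquad Z(\beta)\ge Z(b)\,e^{-(\beta-b)U(b)} .$$

Together these give $Z(\beta)^{-\kappa}P_\beta(E>x)\le Z(b)^{-\kappa}e^{-(\beta-b)x/2}$. Adding the two ranges,

$$T(x)\le A^{-1}(2+1/\kappa)\,Z(b)^{-\kappa}/x .$$

The assumed lower bound on $T$ now gives $Z(b)\le KU(b)^c$. Since $U=-Z'/Z$, this says that $(Z^{-1/c})'\ge1/K$ on $(0,1]$. Integrating from $0$, we obtain

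$$Z(\beta)\le K\beta^{-c}.\tag{11}$$

*(b) Lower bound for $\kappa>0$.* Suppose that $\liminf_{\beta\to0}\beta^cZ=0$. For small $\epsilon$, let $b$ be the largest point of $(0,1]$ where $\beta^cZ=\epsilon$. The derivative of $\beta^cZ$ is nonnegative there. So $bU(b)\le c$, and $e^{S(b)}\le e^c\epsilon b^{-c}$.

Define $b'<b$ by $S(b')=S(b)+1$. Then

$$f\ge K^{-1}\epsilon^{-\kappa}b^{\alpha-1}\ \text{ on }[b',b],\qquad 1=\int_{b'}^bC\,\frac{d\beta}{\beta}\le\int_{b'}^b\langle\beta E^2\rangle_\beta\,d\beta .\tag{12}$$

Fix $0<\eta<\min(1,\alpha-1)$ and put $R(\beta)=\epsilon^{-\kappa/2}(b/\beta)^\eta\ge1$. We split the last average in (12) into three ranges of energy.

First, the range $E\le1/b$ contributes at most $\int_0^b\beta b^{-2}d\beta=1/2$.

Second, let $E>1/b$ and $\beta E\le R$. Then

$$\beta E^2=\beta^\eta E^{1+\eta}(\beta E)^{1-\eta}\le\epsilon^{-\kappa/2}b^\eta E^{1+\eta}.$$

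The lower bound on $f$ in (12) and the upper bound on $T$ give

$$\int_{b'}^b\langle E^{1+\eta}\mathbf 1_{E>1/b}\rangle_\beta\,d\beta\le K\epsilon^\kappa b^{1-\alpha}\;\overline{\langle E^{1+\eta}\mathbf 1_{E>1/b}\rangle_\beta}\le K\epsilon^\kappa b^{-\eta}.$$

So this range contributes at most $K\epsilon^{\kappa/2}$.

Third, for $\beta E>R$ we have $(\beta E)^2\le Ke^{\beta E/2-R/4}$. By (11) and $Z(\beta)\ge Z(b)$,

$$\langle e^{\beta E/2}\rangle_\beta=Z(\beta/2)/Z(\beta)\le K\epsilon^{-1}(b/\beta)^c .$$

With $r=b/\beta$, this range contributes at most

$$K\epsilon^{-1}\int_1^\infty r^{c-1}\exp(-\epsilon^{-\kappa/2}r^\eta/4)\,dr,$$

which tends to zero with $\epsilon$. Thus (12) gives $1\le1/2+o(1)$, a contradiction.

*(c) Upper bound for $\kappa=-k<0$.* Put $Y(\beta)=\beta^ce^{S(\beta)}$, so that $f\asymp Y^k\beta^{\alpha-1}$. By (2), it suffices to prove $Y\asymp1$.

Both $e^{kS}$ and $P_\beta(E>x)$ are nonincreasing in $\beta$. Integrating over $(0,b)$ with $b\le1$ therefore gives $T(x)\ge K^{-1}Y(b)^kb^\alpha P_b(E>x)$. Hence

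$$P_b(bE>y)\le Ky^{-\alpha}Y(b)^{-k}\qquad(y>0).\tag{13}$$

Suppose that $Y$ is unbounded on $(0,1]$. For large $M$, let $b$ be the largest point of $(0,1]$ where $Y=M$. There $Y'\le0$, which means $C(b)\ge c$.

On the other hand, $Y(b/2)\ge2^{-c}M$. By (13), the variable $y=bE/2$ tends to zero in probability under $P_{b/2}$ as $M\to\infty$. Therefore

$$C(b)\le\langle(bE)^2\rangle_b=\frac{\langle4y^2e^{-y}\rangle_{b/2}}{\langle e^{-y}\rangle_{b/2}}\to0,$$

a contradiction. So on $(0,1]$ we have $Y\le K$, $Z\le K\beta^{-c}$ and $f\le K\beta^{\alpha-1}$.

*(d) Lower bound for $\kappa=-k<0$.* Suppose that $\liminf_{\beta\to0}Y=0$. Let $b$ be the largest point of $(0,1]$ where $Y=\epsilon$, so that $b\to0$ with $\epsilon$. On $[b,1]$ we have $Y\ge\epsilon$, and (2) gives $Z\ge K^{-1}\epsilon\beta^{-c}$. By (1), $P_\beta(E>x)\le K\epsilon^{-1}e^{-\beta x/2}$ on this interval.

Fix $\delta>0$, and put $x=\delta/b$ and $b''=\min(1,b\epsilon^{-k/2})$. The contributions to $x^\alpha T(x)$ are bounded as follows.

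- The interval $(0,b)$ gives at most $K\delta^\alpha$.
- On $(b,b'')$ we have $f\le Ke^{kS(b)}=K\epsilon^kb^{\alpha-1}$, which gives at most $K\delta^\alpha\epsilon^{k/2}$.
- The interval $(b'',1)$ gives at most $K\epsilon^{-1}\int_{\delta\epsilon^{-k/2}}^\infty y^{\alpha-1}e^{-y/2}dy$.
- The interval $(1,\infty)$ gives at most $Kx^\alpha e^{-x/2}$.

The last three vanish as $\epsilon\to0$. Thus $\liminf x^\alpha T(x)\le K\delta^\alpha$ for every $\delta$, contrary to $T\asymp x^{-\alpha}$. ∎

### C. Interacting systems

Consider $N$ classical particles in a bounded box. Let the potential energy $\Phi$ be bounded below and finite on a set of positive volume, and otherwise arbitrary. Hard cores and many-body forces are allowed. Then $Z\propto\beta^{-dN/2}\int e^{-\beta\Phi}dq$, and the integral tends to the accessible volume as $\beta\to0$. So Theorem 2 applies with $c=dN/2$, and Theorem 1 gives

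$$\alpha=1+\frac{\kappa dN}{2},\qquad \alpha\sim\frac{\theta\,dN}{2D}\quad(D\to0).\tag{14}$$

For the ideal gas $S$ is convex, so $D=\Sigma-S(\beta_0)$ and $\theta=1/2$. This recovers the inverse-distance law of Ref. [5], whose exponent corresponds to our $\kappa c$.

The power law is not universal, however. For a photon gas $\ln Z$ grows as $\beta^{-d}$. Theorems 2 and 3 then exclude a power law with any $\alpha\neq1$.

The exponent (14) stays finite in the thermodynamic limit when the entropy per particle is prescribed. Assume that $N^{-1}\ln Z_N$ converges to a finite $\varphi(\beta)$, with $\varphi(0+)=\infty$ and $\varphi/\beta\to0$ at infinity. Put $s=\varphi-\beta\varphi'$. Fix $k>0$ and choose $\lambda$, as in Step 2, so that the density proportional to $e^{-ks-\lambda\beta}$ has mean $\beta_0$. Let $\sigma$ be the mean of $s$ in this density. Then the constraint $\Sigma=N\sigma$ gives

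$$N\kappa\to k,\qquad\alpha\to1+kd/2 .\tag{15}$$

To prove this, note that convexity gives $S_N/N\to s$ almost everywhere. For each $\epsilon>0$, the tangent to $N^{-1}\ln Z_N$ at a suitable large fixed $\beta$ gives $S_N/N\ge-K_\epsilon-\epsilon\beta$, uniformly for large $N$. By dominated convergence, the convex functions

$$\ln\int e^{-k'S_N/N-\lambda'\beta}d\beta+k'\sigma+\lambda'\beta_0$$

converge on the quadrant $k',\lambda'>0$. The limit is strictly convex and has its minimum at $(k,\lambda)$. So for large $N$ these functions have minimizers, which converge to $(k,\lambda)$. Their stationarity conditions are the two constraints, and (15) follows.

### D. Zero distance from equilibrium

In Refs. [5,11], large multipliers lead back to a single canonical ensemble. By Theorem 1, $\overline V\to0$ as $\kappa\to\infty$, so $f$ concentrates on the contact points $b_j$. The limit is $\delta(\beta-\beta_0)$ when $\beta_0$ is the only contact point. If $S_*(\beta_0)<S(\beta_0)$, however, $f$ splits between distinct temperatures. If moreover $S(\beta_0)<\Sigma_0$, the equilibrium value $\Sigma=S(\beta_0)$ corresponds to a finite $\kappa>0$.

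As an example, take a three-dimensional gas of $N$ noninteracting molecules, each with a twelvefold degenerate excited level of unit energy:

$$Z\propto[\beta^{-3/2}(1+12e^{-\beta})]^N,\qquad\beta_0=\ln12 .$$

In general $S''=\beta\langle(E-U)^3\rangle_\beta-\langle(E-U)^2\rangle_\beta$. At $\beta_0$ a molecule is excited with probability $1/2$, so

$$S''(\beta_0)/N=\frac{3}{2\beta_0^2}-\frac14<0,$$

because $\ln12>\sqrt6$. Hence $S_*(\beta_0)<S(\beta_0)$.

The internal entropy per molecule is nonnegative and decreasing, and equals $\ln(2\sqrt{12})$ at $\beta_0$. The exponential density gives weight $1-1/e$ to $\beta<\beta_0$. With Euler's constant $\gamma$, we get

$$\frac{\Sigma_0-S(\beta_0)}{N}\ge\frac{3\gamma}{2}-\frac{\ln(2\sqrt{12})}{e}>0 .$$

Therefore this gas has the power laws (8) even when its mean entropy equals the equilibrium entropy at its mean inverse temperature. The exponent is finite and independent of $N$, since only $N\kappa$ enters the constraints.

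A gap between $S_*$ and $S$ also opens near every first-order transition in the setting of Sec. IV C. If $s$ jumps down at $\beta_c$, a short chord across the jump passes below $s$ just to the left of $\beta_c$. At continuity points there, $S_*<S$ for all large $N$.

## V. Conclusion

Within the Shannon scheme with an entropy constraint, we have shown that (i) power laws occur exactly when the phase volume grows as a power of the energy; (ii) the exponent is $1+\kappa c$ for any interactions; and (iii) the divergence of the exponent is governed by the distance from the convex envelope of $S(\beta)$. The first statement turns the generality argued for in Ref. [5] into a criterion. The third shows that the return to equilibrium found for the ideal gas can fail.

Some questions remain open. The marginal exponent $\alpha=1$ is not covered. For the total energy the converse is proved for two-sided bounds, and I do not claim that regular variation of $T$ forces regular variation of $\Omega$. For $\Sigma>\Sigma_0$ the tail theorems apply to every maximizer, but its existence has not been classified. The activity constraint of Ref. [5] has not been treated.
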